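\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\ }{\hfill$\diamondsuit$\par\smallskip}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\vph}{\varphi}

\title{Sparse 3-colorable Graphs are Near-bipartite:\\ A Short Proof of the Cranston--Yancey Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multigraph is near-bipartite if deleting some independent set leaves a forest.
Cranston and Yancey found sharp density conditions that make multigraphs and
simple graphs near-bipartite, apart from finitely many forbidden subgraphs. We
give a much shorter proof of their theorem, with the same bounds, precolorings,
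and forbidden subgraphs. We show that, at these densities, a graph is
near-bipartite exactly when it is 3-colorable. The proof yields a coloring
algorithm that runs in time $O(n^4)$.
\end{abstract}

\section{Introduction}

An \emph{nb-coloring} of a loopless multigraph $G$ is a partition of $V(G)$ into
an independent set $I$ and a set $F$ that induces a forest; two parallel edges
count as a cycle. If one exists, then $G$ is \emph{near-bipartite}. Every
near-bipartite graph is 3-colorable. A \emph{precoloring} consists of disjoint
sets $I_p$ and $F_p$ that must be placed in $I$ and $F$, and $U_p$ denotes the
set of remaining vertices. In a simple graph, some edges may be declared
\emph{edge-gadgets}; such an edge must have one end in $I$ and the other in $F$.
For $W\subseteq V(G)$, let $e(W)$ be the number of edges inside $W$. Of these,
$e''(W)$ are edge-gadgets and $e'(W)$ are not. Define the \emph{potentials}
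\begin{align*}
\rho_m(W)&=3|W\cap U_p|+|W\cap F_p|-2e(W),\\
\rho_s(W)&=8|W\cap U_p|+3|W\cap F_p|-5e'(W)-11e''(W).
\end{align*}
Cranston and Yancey~\cite{CY} proved the following result. Here $M_7$ is the
Moser spindle and $\HH$ is a finite family of graphs that are not near-bipartite.
Both are defined in Section~\ref{sec:H}.

\begin{main}
Let $G$ be a precolored graph of one of the following two kinds.
\begin{itemize}
\item[(A)] $G$ is a multigraph that contains neither $K_4$ nor $M_7$, and
$\rho_m(W)\ge-1$ for every $W\subseteq V(G)$.
\item[(B)] $G$ is a simple graph, possibly with edge-gadgets, that contains no
member of $\HH$, and $\rho_s(W)\ge-4$ for every $W\subseteq V(G)$.
\end{itemize}
Then the precoloring extends to an nb-coloring of $G$, and an extension can be
found in polynomial time.
\end{main}

As in~\cite{CY}, containment ignores the precoloring and treats edge-gadgets as
edges. Constructions in~\cite{CY} show that both bounds are sharp.

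Recognizing near-bipartite graphs is NP-complete even at maximum degree
4~\cite{YY}. On the other hand, $K_4$-free simple graphs of maximum degree 3 are
near-bipartite (see~\cite{BKT}), as are planar graphs of girth at least
5~\cite{BG}. Choi, Kostochka, and Yancey~\cite{CKY} proved analogues of the Main
Theorem in which $I$ may induce a forest of bounded degree. Bradshaw, Choi,
Kostochka, and Xu~\cite{BCKX} studied a related density problem for DP-coloring.
The only earlier proof of the Main Theorem that we know is the original one. It
tracks the family $\HH$ through every reduction and ends with a long case
analysis~\cite[Section~4.4.4]{CY}.

Our aim is to simplify the proof by splitting the theorem in two. Call a graph
\emph{sparse} if it satisfies the density condition in (B). A \emph{marked graph}
is a multigraph with some vertices precolored $F$; Section~\ref{sec:pot} has the
details.

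\begin{theorem}\label{thm:col}
Every sparse 3-colorable marked graph has an nb-coloring. If the graph has $n$
vertices, then one can be found in time $O(n^4)$, without being given a
3-coloring.
\end{theorem}

\begin{theorem}\label{thm:crit}
Every sparse 4-critical graph belongs to $\HH$.
\end{theorem}

These two statements give (B) at once, and (A) in a few more lines. The running
time improves the bounds $O(n^6)$ for (A) and $O(n^{22})$ for (B) in~\cite{CY}.
The only coloring theorem that we quote is the Kostochka--Yancey bound for
4-critical graphs, which has a short proof~\cite{KY}. The proof in~\cite{CY} uses
this bound too, together with the characterization of its extremal
graphs~\cite{KY2}, which we do not need.

\subsection{Proof Outline}

For Theorem~\ref{thm:col}, take a smallest counterexample and fix a 3-coloring of
it. If we add an edge between vertices of different colors, or identify vertices
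of the same color, then the graph stays 3-colorable. So these reductions need no
check for forbidden subgraphs. One gap lemma and one reduction show that the
vertices of degree 3 induce a forest. A count then splits the graph into at most
four \emph{pieces}: the trees of this forest and the edges that avoid it. Each
piece can be colored if one linear equation over $\mathbb{Z}_2$ holds. These
equations lead to a coloring unless one of them reads $0=1$. In that case the
3-coloring supplies two vertices to identify. The same pieces and equations also
prove Theorem~\ref{thm:crit}.

The use of a 3-coloring and the linear system are the new ingredients, and they
replace the final case analysis of~\cite{CY}. From~\cite{CY} we keep the
potential, the contraction in Lemma~\ref{lem:gap}, the treatment of cycles of
3-vertices, the count in Lemma~\ref{lem:structure}, and the parity idea behind
Lemma~\ref{lem:odd}. We prove all of these in the form that we need.
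Lemma~\ref{lem:critgap}, and the identification of two neighbors of a 3-vertex,
follow Kostochka and Yancey~\cite{KY}. Coloring greedily toward a vertex with
room to spare is familiar from proofs of Brooks' theorem and its
extensions~\cite{L,BKT}. Viewing three colors as elements of $\mathbb{Z}_2^2$ is
standard for Tait colorings, and Lemma~\ref{lem:three}(c) is a simple case of a
recoloring idea of Stiebitz~\cite{S}.

\section{Preliminaries}

\subsection{Potential Functions}\label{sec:pot}

A \emph{marked graph} is a loopless multigraph $G$, with edge multiplicities at
most 2, together with a set $M$ of \emph{marked} vertices. Its nb-colorings must
have $M\subseteq F$. A third parallel edge would not affect any coloring, so we
discard such edges whenever they arise. Let $\pi(W)$ be the number of double edges
inside $W$; each of them contributes 2 to $e(W)$. The \emph{potential} of $W$ is
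\[
\rho(W)=8|W|-5|W\cap M|-5e(W)-\pi(W),
\]
and $G$ is \emph{sparse} if $\rho(W)\ge-4$ for all $W\subseteq V(G)$. Adding a
mark lowers a potential by at most 5, and adding an edge lowers it by at most 6.
Deleting vertices, edges, or marks preserves sparsity. If $I_p=\emptyset$ and
$M=F_p$, and we regard edge-gadgets as double edges, then $\rho=\rho_s$.

\subsection{Sparse 4-critical Graphs}

A graph is \emph{4-critical} if it is not 3-colorable but all of its proper
subgraphs are. We define \emph{nb-critical} in the same way. A 4-critical graph is
simple and has minimum degree at least 3, and we always regard it as unmarked. In
a simple unmarked graph, let $p(W)=5|W|-3e(W)$, so that
\begin{equation}\label{eq:p}
3\rho(W)=5p(W)-|W|.
\end{equation}

\begin{theorem}[Kostochka and Yancey~\cite{KY}]\label{thm:KY}
Every 4-critical graph $K$ has $|E(K)|\ge(5|V(K)|-2)/3$; that is, $p(V(K))\le2$.
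\end{theorem}

By~\eqref{eq:p}, every 4-critical graph $K$ has $\rho(V(K))\le2$, with equality
only for $K_4$. If $K$ is also sparse, then $|V(K)|\le22$.

\begin{lemma}\label{lem:critgap}
Let $K$ be a 4-critical subgraph of a simple unmarked graph $J$. If
$W\subseteq V(J)$ contains some but not all vertices of $K$, then
$p(W\cup V(K))\le p(W)-3$ and $\rho(W\cup V(K))\le\rho(W)-6$.
\end{lemma}
\begin{proof}
The second inequality follows from the first, by~\eqref{eq:p} and integrality.
Edges outside $K$ can only help in the first, so assume $J=K$. Take a 3-coloring
of $K[W]$. Replace $W$ by a triangle $x_1x_2x_3$, and join $x_i$ to each vertex
outside $W$ that had a neighbor of color $i$. The result is not 3-colorable, so it
has a 4-critical subgraph $K'$. This subgraph uses a nonempty set $X$ of triangle
vertices and a nonempty set $Y$ of other vertices. Since $p_{K'}(X)\ge5$,
\[
p(W\cup Y)\le p(W)+p_{K'}(X\cup Y)-p_{K'}(X)\le p(W)-3.
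\]
Repeat with $W\cup Y$ in place of $W$ until the set is $V(K)$.
\end{proof}

\subsection{Definitions and Notation}\label{sec:def}

The \emph{degree} $d(v)$ is the number of edges at $v$, \emph{plus 1 if $v$ is
marked}. A vertex is \emph{low} if its degree is 3. A \emph{low cycle} is a cycle,
possibly of length 2, whose vertices are all low.

Suppose that $L$ is a set of low vertices that induces a forest, and let
$B=V(G)\setminus L$. Unless we say otherwise, $L$ is the set of all low vertices.
The \emph{pieces} of $G$ are the components of $G[L]$ (called \emph{trees}), the
edges of $G[B]$, and the marks on vertices of $B$. For a tree with $k$ vertices,
the numbers of outgoing edges and of marks add up to $k+2$. Deleting an edge of a
tree splits it into two \emph{branches}.

The \emph{support} $S(R)$ of a set $R\subseteq L$ consists of the vertices of $B$
that send an odd number of edges to $R$. The support of an edge of $G[B]$ consists
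of its two ends, and the support of a mark consists of its vertex. We add sets by
symmetric difference. Thus the supports of all pieces sum to the set of vertices
in $B$ of odd degree.

The colors in a 3-coloring $\vph$ are the nonzero elements of $\mathbb{Z}_2^2$. So
two equal colors sum to 0, and two distinct colors sum to the third. We write
$\vph(A)=\sum_{a\in A}\vph(a)$.

\section{Constructing $\HH$}\label{sec:H}

There are four \emph{base graphs}: $K_4$, the wheel $W_5$ with five spokes, $J_7$,
and $J_{12}$. To form $J_7$, take a triangle and a disjoint $K_{1,3}$, and join
the three leaves to the three different pairs of triangle vertices. To form
$J_{12}$, take disjoint edges $ab$, $cd$, and $z_1z_2$. Add vertices $x_0,x_1,x_2$
adjacent to $a$ and $b$, and vertices $y_0,y_1,y_2$ adjacent to $c$ and $d$. Then
add the edge $x_0y_0$, and the edges $z_ix_i$ and $z_iy_i$ for $i\in\{1,2\}$.

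The \emph{Moser spindle} $M_7$ consists of $K_4-st$ and a disjoint triangle, with
two triangle vertices joined to $s$ and the third joined to $t$.

\begin{definition}[\cite{CY}]\label{def:H}
The family $\HH'$ is defined recursively. Vertices $s,t$ are
\emph{specially-linked} in a graph $J$ if $J+st$ contains a member of $\HH'$ that
uses the new edge $st$. A simple graph $H$ is in $\HH'$ if it is a base graph, or
if it is nb-critical and has an induced low cycle $C=v_1\cdots v_k$, with
$k\in\{3,5\}$, that satisfies the following condition. If $z_i$ is the neighbor of
$v_i$ outside $C$, then for each $i$ (modulo $k$) the vertices $z_i$ and $z_{i+1}$
are equal or are specially-linked in $H-C$. The family $\HH$ consists of the
sparse members of $\HH'$.
\end{definition}

\begin{lemma}\label{lem:H}
No member of $\HH'$ is 3-colorable, and each member of $\HH$ has at most 22
vertices. If $H\in\HH'$ and $3|V(H)|-2|E(H)|\ge-1$, then $H$ is $K_4$ or $M_7$.
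\end{lemma}
\begin{proof}
A 3-coloring of $J_7$ would give the three leaves distinct colors, leaving none
for the center. A 3-coloring of $J_{12}$ would use one color on all $x_i$ and
another on all $y_i$, leaving one color for both $z_1$ and $z_2$. The other
assertions about base graphs are immediate.

Let $H\in\HH'$ be any other member. By induction, each 3-coloring of $H-C$ gives
all $z_i$ the same color, so it does not extend to the odd cycle $C$. Since $H$ is
nb-critical, it is thus 4-critical, and so it has at most 22 vertices if it is
sparse. If $3|V(H)|-2|E(H)|\ge-1$, then Theorem~\ref{thm:KY} gives $|V(H)|\le7$.
The $z_i$ are not all equal, since otherwise $H$ would be $K_4$ or $W_5$. So two
of them, $s$ and $t$, are specially-linked. This forces $k=3$ and $H-C=K_4-st$.
All $z_i$ get the same color in a 3-coloring of $H-C$, so they all lie in
$\{s,t\}$. Hence $H=M_7$.
\end{proof}

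\section{Proof of the Main Theorem}

Sections~\ref{sec:lemmas} and~\ref{sec:count} develop tools for both of our
theorems. We prove Theorem~\ref{thm:col} in Section~\ref{sec:col}, except for the
running time, and Theorem~\ref{thm:crit} in Section~\ref{sec:crit}.
Section~\ref{sec:finish} deduces (A) and (B).

\subsection{Coloring Lemmas}\label{sec:lemmas}

Fix an nb-coloring $I,F$ of an induced subgraph of a marked graph $G$. An
uncolored vertex \emph{sees} one color along each edge to a colored vertex, and it
sees one more $I$ if it is marked. A vertex that sees at most two colors, counted
with multiplicity, can be colored \emph{greedily}: put it in $I$ if it sees $F$
twice, and otherwise put it in $F$. A greedy step never merges two components of
$G[F]$. An uncolored low vertex is \emph{free} if it sees $I$ at least twice, or
if it has neighbors in two different components of $G[F]$.

\begin{lemma}\label{lem:free}
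The coloring extends to every connected set $R$ of uncolored low vertices that
contains a free vertex $v$.
\end{lemma}
\begin{proof}
Color $R-v$ greedily, in order of decreasing distance from $v$ in $G[R]$. Now $v$
is still free. Put it in $I$ if it sees $F$ three times, and otherwise put it in
$F$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $T$ be an induced tree of uncolored low vertices whose outside neighbors are
all colored. If some component $D$ of $G[F]$ sends an odd number of edges to $T$,
then the coloring extends to $T$.
\end{lemma}
\begin{proof}
We use induction on $|V(T)|$. By Lemma~\ref{lem:free}, we may assume that no
vertex of $T$ is free. If $T$ is a single vertex, then it sees $F$ at least twice,
each time in $D$. By parity it sees $F$ three times, so we put it in $I$.

Otherwise, color a leaf $v$ greedily. If $v$ sees $F$ twice, then one component of
$G[F]$ loses two edges to the uncolored tree. If $v$ sees $I$ and $F$, then $v$
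joins a component of $G[F]$, which loses one such edge and gains another. No
parity changes, so induction applies to $T-v$.
\end{proof}

\begin{lemma}\label{lem:pieces}
Let $L$ be any set of low vertices that induces a forest in a marked graph $G$.
Suppose that there are at most three pieces, or four pieces whose supports sum to
$\emptyset$. If no piece has empty support, then $G$ has an nb-coloring.
\end{lemma}
\begin{proof}
Suppose first that some $X\subseteq B$ has odd intersection with the support of
every piece. Color $X$ with $F$ and $B\setminus X$ with $I$. This is an
nb-coloring of $G[B]$, since each edge has exactly one end in $X$ and each mark is
in $X$. Each tree receives an odd number of edges from $F$, and hence from some
component of $G[F]$. So Lemma~\ref{lem:odd} colors the trees one at a time.

If there is no such $X$, then by linear algebra over $\mathbb{Z}_2$ some odd
number of supports sum to $\emptyset$. No support is empty, so this number is 3.
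There is no fourth piece, since its support would be empty. So there are exactly
three pieces $P_1,P_2,P_3$, and each vertex lies in none or two of their supports
$S_1,S_2,S_3$. After renumbering, we can choose $u\in S_1\cap S_2$ and
$u'\in S_1\cap S_3$. Let $X=\{u,u'\}$, which meets each of $S_2$ and $S_3$ exactly
once, and color $B$ as before. If $P_1$ is an edge, then it is $uu'$, and we still
have an nb-coloring of $G[B]$. Otherwise $P_1$ is a tree and $\{u\}$ is a
component of $G[F]$, so we color $P_1$ first, by Lemma~\ref{lem:odd}. The
remaining trees are colored as before.
\end{proof}

\subsection{Counting to Force Structure}\label{sec:count}

\begin{lemma}\label{lem:structure}
Let $G$ be a sparse marked graph with minimum degree at least 3, no low cycle, and
no nb-coloring. Then $G$ has no marks, and every vertex of $B$ has degree 4. There
are at most four pieces, and they include an edge and a tree with empty support.
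\end{lemma}
\begin{proof}
Let $V=V(G)$, and let $m$ be the number of pieces. A tree with $k$ vertices
contributes $k+2$ to $|M|+\sum_{b\in B}d(b)$, and every other piece contributes 2.
So this quantity equals $|L|+2m$. Also
$2(e(V)+|M|)=3|L|+|M|+\sum_{b\in B}d(b)$. Substituting in the definition of $\rho$
gives
\begin{equation}\label{eq:count}
m+2|M|+2\sum_{b\in B}(d(b)-4)=-\rho(V)-\pi(V)\le4.
\end{equation}

Some piece $P$ is an edge or a mark, since otherwise we could take $I=B$ and
$F=L$. Suppose that $G$ has a mark or a vertex of degree at least 5.
By~\eqref{eq:count}, we have $m\le2$ and $|M|+\sum_{b\in B}(d(b)-4)=1$. So the
support of $P$ contains a vertex of degree 4, and this vertex must lie in a second
support. Thus there are two pieces, both with nonempty support, which contradicts
Lemma~\ref{lem:pieces}.

Hence there are no marks and all degrees in $B$ are 4, so the supports sum to
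$\emptyset$. By Lemma~\ref{lem:pieces}, some piece has empty support, and it must
be a tree.
\end{proof}

This tree has an even number of outgoing edges, so it has at least two vertices.
The two branches at any of its edges have the same support.

\subsection{3-colorable Graphs: Reducible Configurations}\label{sec:col}

Suppose that some sparse 3-colorable marked graph has no nb-coloring, and let $G$
be one with fewest vertices. Then $G$ is connected, and greedy coloring shows that
its minimum degree is at least 3. Write $V=V(G)$, and fix a 3-coloring $\vph$ of
$G$. Let $\mu$ be the minimum of $\rho(W)$ over all nonempty proper subsets $W$ of
$V$. We write $\rho'$ for the potential in a reduced graph $G'$. We begin with the
gap lemma.

\begin{lemma}\label{lem:gap}
Either $\mu\ge3$, or $\mu=2$ and $G$ has a low triangle.
\end{lemma}
\begin{proof}
Suppose that $\mu\le2$, and let $W$ attain $\mu$. Each vertex $v$ has
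$\rho(\{v\})\ge3$ and $\rho(V-v)\ge\rho(V)-8+15\ge3$. So $2\le|W|\le|V|-2$. No
vertex outside $W$ sends two edges to $W$, since adding it would lower the
potential.

By minimality, $G[W]$ has an nb-coloring $I_W,F_W$. If $\mu\ge1$, then $G[W]$
stays sparse when we mark one more vertex. In that case, choose the coloring so
that some vertex of $F_W$ has a neighbor outside $W$. Form $G'$ from $G-W$ by
marking all neighbors of $I_W$, and adding a marked vertex $w$ adjacent to all
neighbors of $F_W$. An nb-coloring of $G'$ would combine with $I_W,F_W$ to color
$G$, because a cycle in $F$ that meets both $W$ and $V\setminus W$ gives a cycle
through $w$. Since $G'$ is smaller than $G$, it is either not sparse or not
3-colorable.

For $Y\subseteq V\setminus W$, let $a(Y)$ be the number of edges from $w$ to $Y$.
Each new mark in $Y$, and each edge from $w$ to $Y$, comes from its own edge
between $W$ and $Y$. Hence
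\begin{equation}\label{eq:gap}
-4\le\rho(W\cup Y)\le\mu+\rho'(Y)-5a(Y)=\mu+\rho'(Y+w)-3.
\end{equation}
In particular, $\rho'(Y+w)\ge-3$. So if $G'$ is not sparse, then $\rho'(Y)\le-5$
for some $Y\subseteq V\setminus W$. Now~\eqref{eq:gap} gives $\mu\ge1$, $a(Y)=0$,
and $\rho(W\cup Y)<\mu$. The last inequality forces $W\cup Y=V$. So $w$ is
isolated, contrary to our choice of $I_W,F_W$.

Thus $G'$ has a 4-critical subgraph $K$. Since $G-W$ is 3-colorable, $V(K)=Y+w$
for some $Y$. As $w$ is marked, $\rho'(Y+w)\le\rho_K(V(K))-5\le-3$. So equality
holds here and throughout~\eqref{eq:gap}. This means that $K=K_4$, $\mu=2$, and
$\rho(W\cup Y)=-4$, and hence $W\cup Y=V$. The triangle on $Y$ and its three edges
to $W$ account for all of $\rho(V)-\rho(W)=24-30$. So $Y$ has no marks and no
further edges, and the triangle is low.
\end{proof}

\begin{lemma}\label{lem:cycle}
$G$ has no low cycle. Consequently, $\mu\ge3$.
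\end{lemma}
\begin{proof}
Let $C=v_1\cdots v_k$ be a shortest low cycle. Each $v_i$ has either a mark or a
neighbor $z_i$ outside $C$. They are not all marked, since then
$\rho(V(C))\le-5$. If $k$ is even or some $v_i$ is marked, form $G'$ from $G-C$ by
marking one of the $z_i$. Otherwise, $\vph$ is not constant on the $z_i$, since
$C$ is odd. In this case, label $C$ so that $\vph(z_1)\ne\vph(z_k)$, and form $G'$
from $G-C$ by adding an edge $z_1z_k$. In both cases $G'$ is 3-colorable, and it
is sparse because $\mu\ge2$. So $G'$ has an nb-coloring, and this puts some $z_i$
in $F$.

Suppose that some vertex of $C$ sees $I$. Choose adjacent $u,v\in V(C)$ such that
$u$ sees $F$ and $v$ sees $I$. Put $u$ in $I$. Now $v$ is free, and
Lemma~\ref{lem:free} colors $C-u$.

Otherwise all $v_i$ see $F$. Put $v_i$ in $I$ for even $i$, and in $F$ for odd
$i$. If $k$ is even, this only adds leaves to $G[F]$. If $k$ is odd, it also adds
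the path $z_1v_1v_kz_k$, which replaces the added edge $z_1z_k$. In every case we
have colored $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:end}
The counterexample $G$ does not exist.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:structure}, $G$ is unmarked, has maximum degree 4, and has a
tree $T$ with empty support. We claim that $T$ has an edge $vz$ such that the
other two edges at $v$ lead to vertices $x,y$ with $\vph(x)=\vph(y)$. If not, then
$\vph(v)=\vph(x)+\vph(y)$ for every choice of $v$ and $z$. By induction on the
size of the branch $Q$ of $T-vz$ that contains $v$, we get $\vph(v)=\vph(S(Q))$.
The two branches at $vz$ have the same support, so $\vph(v)=\vph(z)$, which is
impossible. This proves the claim.

If $x=y$, then we color $G-v$ with $z$ marked, and give $v$ the color not used on
$x$. So assume that $x$ and $y$ are distinct; they are nonadjacent. Let $R$
consist of $v$ and the branch of $T-vz$ that contains $z$. By
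Lemma~\ref{lem:free}, it suffices to color $G-R$ so that $v$ is free.

We may assume that $x$ has degree at most 2 in $G-R$. This is clear, by symmetry,
if $x$ or $y$ lies in $T$. Otherwise $R=V(T)$, and $x$ sends a positive even
number of edges to $R$. So $x$ and $y$ have at most two common neighbors in $G-R$.

\smallskip
\textbf{Case 1: They have at most one.} Form $G'$ from $G-R$ by identifying $x$
and $y$, keeping parallel edges. This graph is 3-colorable. Consider a vertex set
of $G'$ that contains the new vertex, and let $W\supseteq\{x,y\}$ be its preimage.
The set $W+v$ misses $z$, so $\rho(W)=\rho(W+v)+2\ge5$. The identification removes
one vertex and creates at most one double edge, so it lowers this potential by at
most 9. Thus $G'$ is sparse, and it has an nb-coloring. In the corresponding
coloring of $G-R$, the vertices $x$ and $y$ lie both in $I$ or in different
components of $G[F]$. So $v$ is free.

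\smallskip
\textbf{Case 2: They have two, $u$ and $u'$.} Form $G'$ from $G-R-x-y$ by marking
the neighbors of $y$. These are $u$, $u'$, and at most one other vertex. Suppose
that a nonempty set $W\subseteq V(G')$ contains $j$ marked vertices, $i$ of them
in $\{u,u'\}$. Then $\rho'(W)=\rho(W)-5j$. If $i=0$, then $j\le1$, so
$\rho'(W)\ge-2$. If $i\ge1$, then
\[
3\le\rho(W\cup\{v,x,y,u,u'\})\le\rho(W)+8(5-i)-5(6+j-i)=\rho'(W)+10-3i,
\]
where the first inequality holds because the set misses $z$. So $\rho'(W)\ge-4$.
Thus $G'$ is sparse and 3-colorable, and it has an nb-coloring. All neighbors of
$x$ and $y$ in $G'$ lie in $F$. We put $x$ and $y$ in $I$, and $v$ is free.
\end{proof}

\subsection{4-critical Graphs: Finding the Forbidden Subgraphs}\label{sec:crit}

We now prove Theorem~\ref{thm:crit}, by induction on the number of vertices. Let
$H$ be sparse and 4-critical. Its proper subgraphs are near-bipartite by
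Section~\ref{sec:col}, so $H$ is nb-critical. The next two lemmas complete the
induction step.

\begin{lemma}\label{lem:critcycle}
If $H$ has a low cycle, then $H\in\HH$.
\end{lemma}
\begin{proof}
Let $C=v_1\cdots v_k$ be an induced low cycle, and let $z_i$ be the neighbor of
$v_i$ outside $C$. Every 3-coloring of $H-C$ is constant on the $z_i$. For if
$z_1$ and $z_k$, say, had different colors, then we could give $v_1$ the color of
$z_k$ and color $v_2,\dots,v_k$ in order. Since $H$ is not 3-colorable, it follows
that $k$ is odd.

Suppose that $z_i\ne z_{i+1}$. These vertices are nonadjacent, and
$H-C+z_iz_{i+1}$ has a 4-critical subgraph $H_i$ that uses the new edge. By
Lemma~\ref{lem:critgap}, each nonempty proper subset of $V(H)$ has potential at
least 2 in $H$. So $H_i$ is sparse, and $H_i\in\HH$ by induction. Thus $z_i$ and
$z_{i+1}$ are specially-linked in $H-C$.

It remains to show that $k\le5$. Let $W$ be a maximal subset of $V(H-C)$ with
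$z_1\in W$ and $\rho(W)\le8$. If $z_i\in W$ and $z_{i+1}\notin W$, then
Lemma~\ref{lem:critgap}, applied in $H+z_iz_{i+1}$, gives
$\rho_H(W\cup V(H_i))\le\rho_H(W)-6+5$. This contradicts maximality, so $W$
contains every $z_i$. Hence $-4\le\rho(W\cup V(C))\le8+8k-10k$. As $k$ is odd,
$k\le5$.
\end{proof}

\begin{lemma}\label{lem:critforest}
If $H$ has no low cycle, then $H$ is $J_7$ or $J_{12}$.
\end{lemma}

To prove this, we consider maps $\vph$ from $B$ to the three colors. Such a map
\emph{satisfies} an edge of $H[B]$ if its ends get different colors. It
\emph{satisfies} a tree $T$ if it extends to $T$ so that no edge meeting $T$ is
monochromatic. No map satisfies all pieces of $H$.

\begin{lemma}\label{lem:three}
Let $P$ be a piece of $H$, and let $T$ be a tree of $H$.
\begin{itemize}
\item[(a)] If $\vph(S(P))\ne0$, then $\vph$ satisfies $P$.
\item[(b)] If $\vph(S(Q))=0$ for some branch $Q$ of $T$, then $\vph$ satisfies $T$.
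\item[(c)] If $A\subseteq B$ and $T$ has a neighbor in $B\setminus A$, then every
assignment of colors to $A$ extends to a map that satisfies $T$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is clear for edges. Root $T$ anywhere, and color it with children before
parents. Suppose that some vertex $v$, on its turn, has two neighbors of the same
color. Then we can finish by coloring the uncolored subtree in order of decreasing
distance from $v$. So if $\vph$ does not satisfy $T$, each vertex other than the
root gets the sum of the colors on its two colored neighbors. Hence the top vertex
of each branch $Q$ that avoids the root gets the color $\vph(S(Q))$, which is
therefore nonzero. Also, the neighbors of the root have three distinct colors, so
their sum $\vph(S(T))$ is 0. This proves (a) and (b).

For (c), run the same process until it first reaches a vertex $v$ with a neighbor
in $B\setminus A$. Then choose the colors on $B\setminus A$ so that two neighbors
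of $v$ agree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:critforest}]
Throughout, (a), (b), and (c) refer to Lemma~\ref{lem:three}. Both $K_4$ and $M_7$
have low cycles and are not 3-colorable, so $H$ contains neither. By
Lemma~\ref{lem:structure}, all vertices of $B$ have degree 4, and there are at
most four pieces, including an edge $f$ and a tree $T$ with empty support.

Since $H$ is 4-critical, for each piece some map satisfies all pieces except that
one. So by (a), no piece has a support of size 1, and no piece other than $f$ has
support $S(f)$. As the supports sum to $\emptyset$, there are exactly three pieces
$P_1,P_2,P_3$ besides $T$, and their supports $S_1,S_2,S_3$ are nonempty. Each
vertex of $A=S_1\cup S_2\cup S_3$ lies in exactly two of them. Hence:
\begin{itemize}
\item[($*$)] A vertex of $A$ with a neighbor in $T$ has exactly two edges to $T$.
Its other two edges belong to, or lead to, the two pieces whose supports contain
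it.
\end{itemize}

\begin{claim}\label{clm:leaf}
The support of each leaf of $T$ is one of $S_1,S_2,S_3$.
\end{claim}
\begin{clmproof}
Suppose that a leaf has some other support $\{x,y\}$. Then $xy$ is not an edge.
Identify $x$ and $y$ in $H-T$, keeping parallel edges. With respect to
$L\setminus V(T)$, this graph has three pieces, and their supports are nonempty.
By Lemma~\ref{lem:pieces} it is near-bipartite, and so it is 3-colorable. Thus
some map with $\vph(x)=\vph(y)$ satisfies $P_1,P_2,P_3$. By (b) it also satisfies
$T$, a contradiction.
\end{clmproof}

\begin{claim}\label{clm:two}
The leaves of $T$ do not all have the same support.
\end{claim}
\begin{clmproof}
Suppose that they all have support $S_1=\{x,y\}$. By ($*$), $T$ is a path. If
$T=K_2$, then $xy$ is not an edge, since $K_4\not\subseteq H$; so say $f=P_2$.
Every map that satisfies $T$ and $f$ has $\vph(S_1)=0$ and
$\vph(S_3)=\vph(S_2)\ne0$. So it also satisfies $P_3$, contrary to criticality.

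Otherwise, the first two vertices of $T$ form a branch with support $\{x,y,q\}$,
for some third vertex $q$. Give $x,y,q$ distinct colors, which satisfies $T$ and
$P_1$. If $A$ has a vertex outside $\{x,y,q\}$, then it lies in $S_2\cap S_3$, and
we color it last so that $\vph(S_2)$ and $\vph(S_3)$ are nonzero. If not, then
$S_2$ and $S_3$ are $\{x,q\}$ and $\{y,q\}$, since each has size at least 2. In
both cases all pieces are satisfied, a contradiction.
\end{clmproof}

So we may assume that $S_1$ and $S_2$ are distinct supports of leaves. Thus
$A=S_1\cup S_2$ has three or four vertices, and ($*$) applies to all of them. Call
a coloring of $A$ \emph{good} if $\vph(S_1)$, $\vph(S_2)$, and $\vph(S_3)$ are all
nonzero. Good colorings exist, and by (a) no extension of one satisfies $T$. By
(c), all outgoing edges of $T$ end in $A$, so $|V(T)|=2|A|-2$. By (b), no good
coloring has sum 0 on the support of a branch of $T$.

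\begin{claim}\label{clm:small}
If $S_i$ is the support of a branch of $T$ and $P_i$ is a tree, then $P_i$ has
exactly $|S_i|$ outgoing edges.
\end{claim}
\begin{clmproof}
We can color $A$ so that the sum on $S_i$ is 0 and the sums on the other two
supports are not. By (a) and (b), this satisfies every piece other than $P_i$. So
by (c), all outgoing edges of $P_i$ end in $A$. Now apply ($*$).
\end{clmproof}

A tree has at least three outgoing edges. So the support of each leaf of $T$ is an
edge of $H$. Below we abbreviate $\{a,b\}$ to $ab$, and so on.

\smallskip
\textbf{Case 1: $S_1=ab$ and $S_2=bc$.} Now $T$ has four vertices. If $T$ is a
star, then by ($*$) its leaves have supports $ab$, $bc$, and $ac$. So $H$ contains
$J_7$, and hence $H=J_7$. Otherwise $T$ is a path $t_1t_2t_3t_4$ with $S(t_1)=ab$
and $S(t_4)=bc$. A good coloring has sum 0 on $abc$, so $t_2$ is not adjacent to
$c$. Thus $t_2a$ and $t_3c$ are edges, and $H$ contains $M_7$, a contradiction.

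\smallskip
\textbf{Case 2: $S_1=ab$ and $S_2=cd$.} Now $T$ has six vertices. Label each edge
of $T$ with the common support of its two branches, and label each outgoing edge
with its end in $A$. The coloring with $a,b,d$ distinct and $\vph(c)=\vph(a)$ is
good, and it has sum 0 on $\emptyset$, $ac$, and $abd$. By symmetry, every label is
therefore a singleton, $ab$, $cd$, or $abcd$. The three labels at a vertex of $T$
sum to $\emptyset$, so they are
\[
(a,b,ab),\qquad(c,d,cd),\qquad\text{or}\qquad(ab,cd,abcd).
\]
The first two types both occur at leaves and share no label. Since $T$ is
connected, the third type also occurs. So some edge of $T$ has label $abcd$, and
both of its ends have the third type. Their other edges lead to the remaining four
vertices of $T$. Thus each end is adjacent to one leaf with support $ab$ and one
with support $cd$.

By Claim~\ref{clm:small}, $P_3$ is a $K_2$ with one edge to each of $a,b,c,d$. If
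one of its vertices had support $ac$, say, then taking
$\vph(a)=\vph(c)\ne\vph(b)=\vph(d)$ would satisfy all pieces, by (a) and (b). So
its vertices have supports $ab$ and $cd$. Thus $H$ contains $J_{12}$, and hence
$H=J_{12}$.
\end{proof}

\subsection{Simple Graphs and Multigraphs}\label{sec:finish}

\begin{proof}[Proof of the Main Theorem]
In both parts, the bound on the potential makes $I_p$ independent. Delete $I_p$,
and mark its neighbors and the vertices of $F_p$. Each new mark costs no more than
the edge that caused it. So the new potential of a set $W$ is at least the old
potential of $W\cup I_p$. Thus we may assume that $G$ is a marked graph, with each
edge-gadget treated as a double edge.

(B) Here $G$ is sparse. By Theorem~\ref{thm:crit}, a 4-critical subgraph of $G$
would belong to $\HH$. So $G$ is 3-colorable, and Theorem~\ref{thm:col} applies.

(A) Repeatedly delete vertices of degree at most 2; we color them greedily at the
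end. In what remains,
\[
-1\le\rho_m(V(G))=\sum_{v\in V(G)}(3-d(v))-|M|.
\]
So every vertex has degree 3, except for at most one of degree 4. Hence
$2\pi(W)\le|W|+1$ for every $W$, and
\[
\rho(W)=\tfrac52\rho_m(W)+\tfrac12|W|-\pi(W)\ge-3.
\]
Thus $G$ is sparse. By Theorem~\ref{thm:crit} and Lemma~\ref{lem:H}, a 4-critical
subgraph of $G$ would be $K_4$ or $M_7$. So again Theorem~\ref{thm:col} applies.
\end{proof}

\section{Algorithmic Details}

It remains to prove the running time in Theorem~\ref{thm:col}. A sparse graph with
$n$ vertices has $O(n)$ edges. We use two subroutines.

\smallskip
\emph{Minimizing a potential.} We minimize $\rho$ or $p$ by a minimum cut, in the
manner of~\cite{G,CY}. Join a source to each vertex, with capacity equal to the
potential of that vertex. Join each adjacent pair to a sink, with capacity equal
to the cost of the edges on that pair. Join each vertex to the pairs containing
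it, with infinite capacity. The minimum cut equals the minimum potential plus the
total cost of all edges. There are $O(n)$ arcs and the flow has value $O(n)$, so
augmenting paths take time $O(n^2)$. To exclude a vertex, we delete it. To require
a vertex, we set its capacity to 0 and add it to the set found. Every nonempty
proper subset separates a fixed vertex from some other vertex, so $O(n)$ cuts
determine $\mu$ and a set that attains it.

\smallskip
\emph{Testing 3-colorability.} Suppose that $J$ is sparse and that $J-v$ is
3-colorable for a known vertex $v$. Discard marks and parallel copies of edges,
and find a set $W$ that minimizes $p$ subject to $v\in W$. If $J$ has a 4-critical
subgraph $K$, then $v\in V(K)$, so $V(K)\subseteq W$ by Lemma~\ref{lem:critgap}.
Also $p(W)\le p(V(K))\le2$, so $|W|\le22$ by~\eqref{eq:p}. Hence $J$ fails to be
3-colorable exactly when $|W|\le22$ and $J[W]$ is not 3-colorable. This test takes
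time $O(n^2)$.

\smallskip
Given a sparse 3-colorable marked graph $G$, we perform the first step below that
applies.
\begin{enumerate}
\item \emph{$G$ is disconnected or has a vertex of degree at most 2.} Recurse on
the components, or delete the vertex and color it greedily afterward.

\item \emph{$\mu\ge2$ and $G$ has a low cycle.} Reduce as in
Lemma~\ref{lem:cycle}. If an edge must be added, test the $O(n)$ pairs of distinct
consecutive $z_i$, and use one for which $G'$ is 3-colorable.

\item \emph{$\mu\le2$.} Color $G[W]$ and then $G'$, as in Lemma~\ref{lem:gap}.
Since Step~2 does not apply, the proof of that lemma shows that $G'$ is sparse and
3-colorable.

\item \emph{$\mu\ge3$ and $G$ has no low cycle.} The proof of
Lemma~\ref{lem:structure} either colors $G$ or gives the structure used in
Lemma~\ref{lem:end}. In the second case, try the $O(n)$ choices of $v$ and $z$ for
which $x$ and $y$ are equal or nonadjacent. Each reduced graph is sparse, since
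the potential estimates did not use $\vph$. At least one is 3-colorable, and we
recurse on it.
\end{enumerate}
In Steps~2 and~4, the known vertex for the test is an end of the added edge or the
identified vertex. All other reductions in these steps give subgraphs of $G$, with
extra marks, and need no test.

Apart from its recursive calls, each step takes time $O(n^3)$. Step~3 recurses on
graphs of orders $n_1,n_2\ge2$ with $(n_1-1)+(n_2-1)=n-1$. Every other step
recurses on components or on at most one smaller graph. So there are $O(n)$ calls
in all, and the total time is $O(n^4)$.

\end{document}
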